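\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\tub}{\mathrm{Tub}}
\DeclareMathOperator{\grad}{grad}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Symplectic Proof of Equifocality and of the Slice Theorem for
Singular Riemannian Foliations with Sections\footnote{Mathematics Subject
Classification: 53C12, 57R30. Key words: singular riemannian foliations,
equifocal submanifolds, isoparametric submanifolds, geodesic flow.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alexandrino showed that a singular riemannian foliation with sections has
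locally equifocal regular leaves, and that on each slice it is diffeomorphic
to an isoparametric foliation. We derive both theorems directly from the
definitions. At each vector normal to a leaf we take the symplectic
annihilator of the velocities of all curves of normal vectors. These spaces
are invariant under the geodesic flow and project onto the tangent spaces of
the leaves, singular or not. This observation replaces the analysis of focal
points, the changes of metric and the local structure theory on which earlier
proofs depend.
\end{abstract}

\section{Introduction}

This section fixes the terminology, states the two main theorems of
M.~Alexandrino's paper \cite{Ale} (Theorems \ref{equifocal} and \ref{slice}
below), and compares our proof with the earlier ones. The definitions are those
of \cite{Molino} and \cite{Ale}.

\begin{dfn}
Let $M$ be a complete riemannian manifold, and let $\F$ be a partition of $M$
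into connected immersed submanifolds, called \emph{leaves}. Then $\F$ is a
\emph{singular riemannian foliation} if
\begin{enumerate}
\item each vector tangent to a leaf is a value of a \emph{vertical field}, that
is, of a smooth vector field on $M$ everywhere tangent to the leaves;
\item $\F$ is \emph{transnormal}: a geodesic normal to a leaf at one time is
normal to the leaves at all times.
\end{enumerate}
\end{dfn}

We write $L_x$ for the leaf through $x$ and $T_x\F$ for $T_xL_x$. The leaves of
maximal dimension, and their points, are \emph{regular}. The regular points form
an open set $M_0$, on which $\F$ is an ordinary foliation. Its codimension is
denoted by $r$.

\begin{dfn}[s.r.f.s.]
A singular riemannian foliation \emph{has sections} if, whenever $p$ is regular,
$\sigma=\exp_p(\nu_pL_p)$ is a complete immersed submanifold which meets all
leaves, always orthogonally, and in which the regular points are dense. We call
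$\sigma$ a \emph{section} and $\F$ a \emph{s.r.f.s.}
\end{dfn}

A \emph{plaque} $P$ is a connected, relatively compact, open subset of a leaf.
If $\exp$ maps $\{v\in\nu P:|v|<\epsilon\}$ diffeomorphically onto an open set,
as it does for small $\epsilon$, that set is a \emph{tubular neighborhood}
$\tub(P)$. The image $\Sigma_q$ of the fiber over $q\in P$ is then a
\emph{slice} at $q$. The restriction $\F|_{\Sigma_q}$ consists of the connected
components of the intersections of the leaves with $\Sigma_q$.

Let $L$ be a submanifold with flat normal bundle. A parallel normal field $\xi$
on an open subset of $L$ has the \emph{endpoint map}
$\eta_\xi(x)=\exp_x\xi(x)$. A vector $v\in\nu L$ determines the
\emph{parallel set}
\[
L^v=\{\exp w:\ w\in\nu L\text{ is a parallel translate of $v$ along a path in }L\}.
\]
If $\nu L$ is \emph{globally flat}, i.e., has trivial holonomy, then
$L^v=\eta_\xi(L)$, where $\xi$ is the parallel field extending $v$.

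The model examples of s.r.f.s.\ come from \emph{isoparametric} submanifolds
$N\subset\R^n$: those with flat normal bundle whose principal curvatures in the
direction of each local parallel normal field are constant. A partition of
$\R^n$ formed by the parallel sets of such an $N$ is an \emph{isoparametric
foliation}; see \cite{PT}. In other ambient manifolds one uses the following
notion, which goes back to Terng and Thorbergsson \cite{TT}.

\begin{dfn}
A connected immersed submanifold $L\subset M$ is \emph{equifocal} if
\begin{enumerate}
\item[0)] $\nu L$ is globally flat;
\item[1)] $d\eta_\xi$ has constant rank for every parallel normal field $\xi$;
\item[2)] each $\nu_pL$ is the tangent space of a complete, immersed, totally
geodesic submanifold.
\end{enumerate}
It is \emph{locally equifocal} if it is covered by equifocal open subsets.
\end{dfn}

We can now state the results of \cite{Ale} that we reprove.

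\medskip\noindent
\textbf{Theorem \ref{equifocal}.} \emph{Every regular leaf of a s.r.f.s.\ on a
complete riemannian manifold $M$ is locally equifocal. When all leaves are
compact, the equifocal regular leaves fill an open dense subset of $M$.}

\medskip\noindent
\textbf{Theorem \ref{slice} (slice theorem).} \emph{Let $\F$ be a s.r.f.s.\ on a
complete riemannian manifold, and let $\Sigma_q$ be a slice at any point $q$.
Then $\exp_q^{-1}$ carries $\F|_{\Sigma_q}$ to the restriction to an open ball
of an isoparametric foliation of the euclidean space $\nu_qL_q$.}
\medskip

The difficulty in the first theorem is to control $\eta_\xi$ when the normal
geodesics reach or cross singular leaves. In \cite{Ale} one shows that the
singular points on such a geodesic are isolated, treats each of them with a
result of Heintze, Liu and Olmos and the Morse index theorem, and glues tubular
neighborhoods. T\"oben \cite{Toeben} gave another proof, based on Molino's
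homothetic transformation lemma. Equifocality was then extended to all singular
riemannian foliations by Alexandrino and T\"oben \cite{AT}, who use that lemma
and two changes of metric, and by Lytchak and Thorbergsson \cite{LT}, who use
the stratification and the geometry of local quotients. The proofs of the slice
theorem in \cite{Ale} and in the survey \cite{ABT} need in addition the
linearization results of Molino \cite{Molino} and Boualem \cite{Boualem}.

None of these results is used here. Our only tool is Proposition \ref{key}. It
follows in a few lines from the fact that normal bundles are lagrangian, and it
makes no distinction between regular and singular points. Local equifocality is
then the chain rule, and the linearization reduces to a symmetry relation
(Lemma \ref{symmetry}).

The tool has close relatives. The set of all normal vectors, with its geodesic
flow, is studied in \cite{LT}. Our spaces $K_v$ play the role of the isotropic
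spaces of vertical Jacobi fields of \cite{LT}; see also \cite{MR}. Over $M_0$
they form the usual characteristic distribution of a coisotropic submanifold.
Nahari and Strobl \cite{NS} treat vertical fields as hamiltonians on $T^*M$ in
order to deduce transnormality from a stronger, algebraic condition. What seems
to be new is to define $K_v$ as an annihilator, at singular points too, so that
its invariance is automatic and equifocality becomes a consequence. Lemma
\ref{oneleaf}, the computation of the normal connection, the Reeb stability
argument for compact leaves and the passage from constant rank to constant
principal curvatures are all classical (see \cite{Molino,PT}). We include their
proofs.

Section 2 begins with the spaces $K_v$, continues with Theorem \ref{equifocal}
and ends with the slice theorem.

\section{Proof of the main results}

Throughout, $\F$ is a singular riemannian foliation on a complete manifold $M$
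of dimension $m$. Vertical fields are taken with compact support. Their flows
preserve each leaf, and the group generated by these flows is transitive on each
leaf, because its orbits are open in the leaf. In particular, \emph{$M_0$ is
dense if $\F$ has sections}: each leaf meets a section, hence meets
$\overline{M_0}$, and $\overline{M_0}$ is invariant under the flows.

\begin{lema}\label{oneleaf}
Let $U$ be a connected manifold and let $f:U\to M$ be a smooth map with
$df(T_xU)\subset T_{f(x)}\F$ for all $x$. Then $f$ is a smooth map into a single
leaf.
\end{lema}

\begin{proof}
Take a plaque $P$ through $f(x)$ and define $\rho$ on $\tub(P)$ by
$\rho(\exp v)=|v|^2$, $v\in\nu P$. By the Gauss lemma, $\grad\rho$ is tangent to
the geodesics normal to $P$, so it is normal to the leaves. Hence $\rho\circ f$
is constant near $x$, and $f$ maps a neighborhood of $x$ into
$\rho^{-1}(0)=P$. The lemma follows because $U$ is connected.
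\end{proof}

Identify $TM$ with $T^*M$ by the metric. Let $\pi:TM\to M$ be the projection and
$\omega=\sum dx_i\wedge dp_i$ the canonical symplectic form. We use three
textbook facts (see, e.g., \cite{AM}).
\begin{itemize}
\item The geodesic flow $\Phi_t$ preserves $\omega$, and the map
$\mu_\lambda(v)=\lambda v$ multiplies it by $\lambda$.
\item The normal bundle of a submanifold is lagrangian: each of its tangent
spaces is its own $\omega$-annihilator.
\item The flow of a vector field $X$ induces a flow on $T^*M$. Its generator
$\widehat X$ projects to $X$ and satisfies $\omega(\widehat X,\cdot)=dh_X$, where
$h_X(v)=\ip{X}{v}$.
\end{itemize}

Let $\Hor\subset TM$ be the union of the normal bundles of all leaves. It need
not be a manifold; by a curve in $\Hor$ we mean a smooth curve in $TM$ with
values in $\Hor$. Transnormality says precisely that $\Phi_t(\Hor)=\Hor$. For
$v\in\Hor$ define the vector space
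\[
K_v=\{\zeta\in T_v(TM):\ \omega(\zeta,c'(0))=0
\text{ for all curves $c$ in $\Hor$ with }c(0)=v\}.
\]

\begin{prop}\label{key}
Let $v\in\Hor$ and $x=\pi(v)$. Then
\begin{enumerate}
\item[a)] $d\Phi_t(K_v)=K_{\Phi_t(v)}$ for all $t$, and
$d\mu_\lambda(K_v)=K_{\lambda v}$ for all $\lambda\neq0$;
\item[b)] $\widehat X(v)\in K_v\subset T_v(\nu L_x)$ for every vertical field $X$;
\item[c)] $d\pi(K_v)=T_x\F$ and $d\exp(K_v)=T_{\exp v}\F$.
\end{enumerate}
\end{prop}

\begin{proof}
a) Both diffeomorphisms preserve $\Hor$, and preserve $\omega$ up to a factor.

b) The function $h_X$ vanishes on $\Hor$, so
$\omega(\widehat X(v),c'(0))=(h_X\circ c)'(0)=0$ for every curve $c$ in $\Hor$
through $v$. Since $\nu L_x\subset\Hor$, the space $K_v$ lies in the annihilator
of $T_v(\nu L_x)$, which is $T_v(\nu L_x)$.

c) Applying $d\pi$ to b) gives $T_x\F\subset d\pi(K_v)\subset T_x\F$. The second
equality follows from the first and a), because $\exp=\pi\circ\Phi_1$.
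\end{proof}

Call $\F$ \emph{integrable} if each regular point lies on an $r$-dimensional
submanifold orthogonal to the leaves, i.e., if the normal distribution on $M_0$
is integrable. Every s.r.f.s.\ is integrable.

\begin{prop}\label{regular}
Let $\F$ be integrable and let $L$ be a regular leaf. Then $\nu L$ is flat, and
$K_{\xi(x)}=d\xi(T_xL)$ for every local parallel normal field $\xi$. Thus a curve
in $\nu L$ is parallel if and only if it is tangent to $K$. If $\F$ has sections,
they are totally geodesic.
\end{prop}

\begin{proof}
For a vertical field $X$ and normal fields $Y,Z$ on $M_0$, put
\[
b(Y,Z)=\ip{\nabla_YZ}{X}=-\ip{Z}{\nabla_YX}.
\]
This tensor is symmetric by integrability. Differentiating $\ip{\gamma'}{X}=0$
along normal geodesics $\gamma$ gives $b(Y,Y)=0$. So $b=0$. In particular, the
second fundamental form of a section vanishes at its regular points, and by
density everywhere.

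Given $v\in\nu_xL$, use a foliation chart to choose a local first integral $f$ of
$\F$ such that $\xi=\grad f$ equals $v$ at $x$. The hessian of $f$ is symmetric,
so $\ip{\nabla_X\xi}{Y}=b(Y,\xi)=0$. Hence $\xi$ is parallel along $L$, and
$\nu L$ is flat. The flow of $X$ locally preserves $df$, so
$d\xi(X(x))=\widehat X(v)$. This gives $d\xi(T_xL)\subset K_v$. Over $M_0$ the
set $\Hor$ is a submanifold of dimension $m+r$, so $\dim K_v=m-r=\dim L$, and
equality holds.
\end{proof}

\begin{prop}\label{endpoint}
Let $\F$ be integrable and let $L$ be a regular leaf.
\begin{enumerate}
\item[a)] If $\xi$ is a parallel normal field on a connected open set
$U\subset L$, then $\eta_\xi$ is a submersion of $U$ into one leaf. In particular
it has constant rank.
\item[b)] For each $v\in\nu L$, the parallel set $L^v$ is the leaf through
$\exp v$.
\end{enumerate}
\end{prop}

\begin{proof}
a) By Propositions \ref{regular} and \ref{key}, for all $x\in U$,
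\[
d\eta_\xi(T_xU)=d\exp(K_{\xi(x)})=T_{\eta_\xi(x)}\F .
\]
Now apply Lemma \ref{oneleaf}.

b) By a), $L^v\subset L_{\exp v}$. Conversely, join $\exp v$ to any point $y$ of
its leaf by finitely many integral curves of vertical fields $X$. The flows of
the fields $\widehat X$ preserve $\Hor$, and they lift this path to a path $c$ in
$\Hor$ that starts at $\Phi_1(v)$ and is tangent to $K$. The path
$\Phi_{-1}\circ c$ starts at $v$ and is also tangent to $K$. Its projection is
tangent to the leaves, so it stays in $L$ by Lemma \ref{oneleaf}. Thus
$\Phi_{-1}\circ c$ is a parallel path in $\nu L$, and its endpoint $w$ satisfies
$\exp w=y$.
\end{proof}

\begin{teo}\label{equifocal}
Every regular leaf of a s.r.f.s.\ on a complete riemannian manifold $M$ is
locally equifocal. When all leaves are compact, the equifocal regular leaves
fill an open dense subset of $M$.
\end{teo}

\begin{proof}
Propositions \ref{regular} and \ref{endpoint}\,a) give the first statement. They
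also show that a regular leaf is equifocal exactly when its normal holonomy is
trivial.

Suppose that all leaves are compact. Let $L$ be a regular leaf, with normal
holonomy group $\Gamma\subset O(\nu_pL)$. By Proposition \ref{endpoint}, a
tubular neighborhood $\tub(L)$ is the union of the leaves $L^v$ with
$v\in\nu_pL$, $|v|<\epsilon$. Each $L^v$ covers $L$ with fiber $\Gamma v$. So
$L^v$ is regular and, by compactness, $\Gamma v$ is finite. Letting $v$ run
through a basis, we see that $\Gamma$ is finite.

A linear form $\ell$ on $\nu_pL$, extended by parallel translation, defines a
multivalued first integral on $\tub(L)$. By the proof of Proposition
\ref{regular}, the gradients of these functions are the parallel normal fields
of $L^v$. Continuation around a loop in $L^v$ replaces $\ell$ by
$\ell\circ g^{-1}$, where $g\in\Gamma$ is the holonomy of the projected loop, and
the elements $g$ that occur are those fixing $v$. Therefore $L^v$ is equifocal
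exactly when $v$ avoids the finitely many proper subspaces $\ker(g-I)$,
$g\in\Gamma\setminus\{I\}$. These leaves fill an open dense subset of $\tub(L)$.
The sets $\tub(L)$ cover $M_0$, which is open and dense in $M$.
\end{proof}

We turn to the slice theorem. Fix a slice $\Sigma=\Sigma_q=\exp_q(B)$ in
$\tub(P)$, where $B$ is an open ball about $0$ in $V=\nu_qL_q$. Choose vertical
fields $X_1,\dots,X_k$ whose values at $q$ form a basis of $T_q\F$. At points of
$\Sigma$ near $q$ they form a basis of a complement of $T\Sigma$. For $v\in V$,
regard $V=T_vV$ as a subspace of $T_v(TM)$ and put
\[
E_v=K_v\cap V .
\]
Proposition \ref{key}\,a) gives
\begin{equation}\label{scale}
E_{\lambda v}=E_v\qquad(\lambda\neq0).
\end{equation}
By parts b) and c) of that proposition, $K_v+V=T_v(\nu P)$. For $v\in B$ and
$x=\exp v$, the isomorphism $d\exp:T_v(\nu P)\to T_xM$ sends $K_v$ onto $T_x\F$
and $V$ onto $T_x\Sigma$. Hence
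\begin{equation}\label{transverse}
T_x\F+T_x\Sigma=T_xM,\qquad T_x\F\cap T_x\Sigma=d(\exp_q)_v(E_v).
\end{equation}
Finally, $\omega(\zeta,u)=\ip{d\pi(\zeta)}{u}$ when $u$ is tangent to a fiber of
$\pi$. So the definition of $K$ yields
\begin{equation}\label{perp}
(\pi\circ c)'(0)\perp E_z\quad\text{for every curve $c$ in $\Hor$ with }
c(0)=z\in V .
\end{equation}

\begin{lema}\label{symmetry}
Let $v,z\in V$. Then $z\perp E_z$, and $z\perp E_v$ implies $v\perp E_z$.
\end{lema}

\begin{proof}
The first claim is \eqref{perp} for $c(s)=\Phi_s(z)$. Suppose that $z\perp E_v$.
For small $s$, define a vector $c(s)$ at $\exp_q(sv)$ by the linear equations
\[
\ip{c(s)}{X_i}=0\quad(1\le i\le k),\qquad
\ip{c(s)}{d(\exp_q)_{sv}u}=\ip{z}{u}\quad(u\in V).
\]
Then $c$ is smooth and $c(0)=z$. For $s\ne0$, by \eqref{scale} and
\eqref{transverse}, the tangent space of the leaf at $\exp_q(sv)$ is spanned by
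the $X_i$ and $d(\exp_q)_{sv}(E_v)$. So $c$ is a curve in $\Hor$, and
\eqref{perp} gives $v\perp E_z$.
\end{proof}

\begin{prop}\label{linear}
\begin{enumerate}
\item[a)] The spaces $E_v$ are the tangent spaces of a singular riemannian
foliation $\F_q$ of the euclidean space $V$, and $\exp_q$ carries $\F_q|_B$ to
$\F|_\Sigma$.
\item[b)] Suppose that $\F$ has sections. If $v$ is a regular point of $\F_q$,
then the linear subspace $S=E_v^\perp\subset V$ contains $v$ and is orthogonal to
all leaves of $\F_q$ that it meets. In particular $\F_q$ is integrable.
\end{enumerate}
\end{prop}

\begin{proof}
a) By \eqref{transverse}, $\F|_\Sigma$ pulls back to a partition of $B$ into
connected immersed submanifolds with tangent spaces $E_v$. These leaves lie in
spheres about $0$, since $v\perp E_v$. Let $N$ be one of them, and let
$\lambda>0$ be such that $\lambda N\subset B$. By \eqref{scale} and Lemma
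\ref{oneleaf}, applied to $\exp_q|_{\lambda N}$, the set $\lambda N$ lies in one
leaf. The same argument with $1/\lambda$ shows that it is the whole leaf. So the
partition extends by homotheties to a partition $\F_q$ of $V$ with tangent spaces
$E_v$.

Near $q$, project the vertical fields to $T\Sigma$ along the span of
$X_1,\dots,X_k$. The resulting smooth fields on $\Sigma$ span $T\F\cap T\Sigma$.
Pulled back to $V$, cut off and transported by homotheties, they span every
$E_v$.

To prove transnormality, let $z\perp E_v$. By Lemma \ref{symmetry}, both $v$ and
$z$ are orthogonal to $E_z$. So $v+tz\perp E_z$ for all $t$, and the same lemma
gives $z\perp E_{v+tz}$.

b) By the inverse function theorem, the flows of $X_1,\dots,X_k$ sweep $\Sigma$
over a neighborhood of $q$. Since $M_0$ is dense, $\Sigma$ contains regular
points. By \eqref{transverse}, corresponding leaves of $\F_q$ and $\F$ have equal
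codimension. So $v\in B$ is regular if and only if $\exp v$ is, and then
$\dim E_v^\perp=r$.

By \eqref{scale} we may assume that $v\in B$. The geodesic $\exp(tv)$ is normal
to the leaves, so at $t=1$ it is tangent to the section $\sigma$ through
$\exp v$. As $\sigma$ is complete and totally geodesic, this geodesic runs in
$\sigma$. Let $S'$ be the tangent space of $\sigma$ along it at $t=0$. Then
$v\in S'\subset V$ and $\dim S'=r$. For $z,w\in S'$ there is a curve $c$ in
$T\sigma\subset\Hor$ with $c(0)=z$ and $(\pi\circ c)'(0)=w$. By \eqref{perp},
$S'\perp E_z$ for all $z\in S'$. Taking $z=v$ and comparing dimensions gives
$S'=S$.
\end{proof}

\begin{teo}[slice theorem]\label{slice}
Let $\F$ be a s.r.f.s.\ on a complete riemannian manifold, and let $\Sigma_q$ be
a slice at any point $q$. Then $\exp_q^{-1}$ carries $\F|_{\Sigma_q}$ to the
restriction to an open ball of an isoparametric foliation of the euclidean space
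$\nu_qL_q$.
\end{teo}

\begin{proof}
We show that $\F_q$ is isoparametric. By Proposition \ref{linear}, Propositions
\ref{regular} and \ref{endpoint} apply to it. Write $N_y$ for its leaf through
$y\in V$. Fix a regular point $v$, and put $N=N_v$ and $S=E_v^\perp$.

The normal bundle of $N$ is flat. Let $\xi$ be a parallel normal field on a
connected open subset of $N$, with shape operator $A_\xi$. For each real $t$, the
map $d\eta_{t\xi}=I-tA_\xi$ has constant rank. So the multiplicity of each
nonzero number as an eigenvalue of $A_\xi$ is constant, and then so is that of
$0$. Thus $N$ is isoparametric.

By Proposition \ref{endpoint}\,b), the parallel sets of $N$ are exactly the
leaves that meet $v+\nu_vN=S$. It remains to see that every leaf $N_y$ meets $S$.
Let $x$ be a point of the closure $\overline N$ nearest to $y$. Vertical flows
preserve $\overline N$, so $N_x\subset\overline N$, and $y-x$ is normal to $N_x$.
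Points of $N$ near $x$ are joined to $N_x$ by arbitrarily short segments normal
to $N_x$, hence also to $N$. Transport these normal vectors along $N$ to $v$. By
Proposition \ref{endpoint}\,b), $N_x$ contains points $x'\in S$ arbitrarily close
to $v$. Therefore $N_x$ is regular, and its normal space at such a point $x'$ is
$S$. Now transport $y-x$ along $N_x$ to $x'$. Proposition \ref{endpoint}\,b)
shows that $N_y$ meets $x'+S=S$.
\end{proof}

\begin{obs}
The submanifold $N$ is complete. Indeed, a curve of finite length in $N$ has a
limit in $V$. The function $\rho$ from Lemma \ref{oneleaf}, for a plaque through
this limit, is constant and hence zero on a final part of the curve, so the curve
converges in $N$. Thus the classical theory of complete isoparametric
submanifolds applies to $N$. For instance, $\nu N$ is globally flat
\cite[Theorem 6.4.4]{PT}, so the leaves of $\F_q$ are the sets $\eta_\xi(N)$.
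\end{obs}

\begin{obs}
Sections play no part in Proposition \ref{key}, in Lemma \ref{symmetry} or in
Proposition \ref{linear}\,a). So the argument also constructs Molino's
infinitesimal foliation for an arbitrary singular riemannian foliation. Likewise,
the equality $K_{\xi(x)}=d\xi(T_xL)$ for $\xi=\grad f$ was proved without
integrability. Along a regular leaf such gradients are, locally, the foliated
normal fields. Hence the proof of Proposition \ref{endpoint}\,a) also gives the
general equifocality theorem of \cite{AT}.
\end{obs}

\end{document}
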